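\documentclass[10pt,leqno]{article}
\usepackage[cm]{fullpage}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fk}{\mathfrak k}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fl}{\mathfrak l}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\bn}{\overline{\nabla}}
\newcommand{\bd}{\overline{\divg}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
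\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\textbf{Attractors and moduli of generalized Ricci solitons}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the generalized Ricci flow has attractors with nonzero torsion on closed simply connected manifolds of every dimension $n\geq5$. Every compact simply connected Lie group of rank at least two carries one, which is not Bismut-flat, and $S^2\times S^3$ carries infinitely many in each nonzero torsion class. The proof rests on a closed formula for the whole spectrum of the second variation of $\lambda$ at the solitons obtained from a compact Lie group by torus reduction and abelian deformation. We also determine all solitons near an arbitrary compact Bismut-flat manifold. An infinitesimal deformation of such a manifold is integrable exactly when it is abelian.
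\end{abstract}

\section{Introduction}

Fix a closed manifold $M^n$ with a closed 3-form $H_0$. A generalized metric is a pair $\cG=(g,b)$ of a Riemannian metric and a 2-form, and its torsion is $H=H_0+db$. The \emph{generalized Ricci flow}
\[
\frac{\partial}{\partial t}g=-2\Rc+\frac12H^2,\qquad \frac{\partial}{\partial t}b=-d^*H
\]
is, up to gauge, the gradient flow of the lowest eigenvalue $\lambda(g,b)$ of $-4\triangle+R-\frac1{12}|H|^2$ \cite{OSW,GS}. The critical points of $\lambda$ solve
\[
\Rc-\frac14H^2+\nabla^2f=0,\qquad d^*H+i_{\nabla f}H=0
\]
for some function $f$. These are the steady gradient generalized Ricci solitons, and we call them \emph{solitons}. If the flow is to select canonical geometries, one needs to know which solitons attract all nearby solutions.

\begin{defn}
A soliton is an \emph{attractor} if every $C^1$-neighborhood $\mathcal U$ of it contains a $C^2$-neighborhood $\mathcal V$ with the following property. Each solution with smooth initial data in $\mathcal V$ exists for all $t\ge0$ and, after a time-dependent generalized diffeomorphism, remains in $\mathcal U$ and converges smoothly and exponentially fast to a soliton.
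\end{defn}

For $H=0$ the solitons are Ricci-flat, and their stability was studied in \cite{RV}. The general theory is due to Lee \cite{L1,L2,L3}. In \cite{L2} he showed that the second variation of $\lambda$ is governed by a Lichnerowicz-type operator $\cL$, and that compact Bismut-flat manifolds are linearly stable. On a compact Lie group, however, $\cL$ has a kernel of dimension $n^2$, and Lee found on $S^3$ that part of it is obstructed. Linear stability therefore does not decide the dynamics. The dynamical stability asserted in \cite[Corollary 1.3]{L2} needs a further hypothesis, such as the integrability assumed in \cite{L3}; see Remark \ref{unstable}. Later work on Lie groups concerns left-invariant solutions \cite{FLS,CYCN}. To our knowledge, no attractor with $H\neq0$ was known on a simply connected manifold. The first goal of this work is to show that there are many.

\begin{theorem}\label{A}
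Let $G$ be a compact simply connected Lie group of rank $r\geq2$, with any bi-invariant metric $g_0$ and Cartan form $H_0$. The Bismut-flat structure $(g_0,H_0)$ is joined, by a smooth path of solitons with torsion class $[H_0]$, to a soliton which is an attractor and a local maximum of $\lambda$. This soliton is not Bismut-flat. Its essential infinitesimal deformations form a space of dimension $r^2$, and all of them are integrable.
\end{theorem}

On a simple group, every left-invariant solution in the class $[H_0]$ converges to the bi-invariant structure \cite{CYCN}. Theorem \ref{A} shows that, apart from $\SU(2)$, an open set of unrestricted initial data converges elsewhere.

\begin{theorem}\label{B}
\begin{enumerate}[label=(\alph*)]
\item For every $n\geq5$ there is a closed simply connected $n$-manifold carrying an attractor with $H\neq0$.
\item Every nonzero class in $H^3(S^2\times S^3,\mathbb R)$ is the torsion class of a sequence of attractors $\cG_j$ with $0<\lambda(\cG_{j+1})<\lambda(\cG_j)$ and $\lambda(\cG_j)\to0$. Each is a local maximum of $\lambda$, and no two are joined by a smooth path of solitons.
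\end{enumerate}
\end{theorem}

A soliton with $H\ne0$ has $[H]\neq0$, so the only simply connected candidate of dimension less than five is $S^3$. We do not decide whether $S^3$ carries an attractor, since its solitons have not been classified.

Both theorems come from an exact computation. Let $G$ be compact semisimple with maximal torus $T$ of dimension $r$, and give $\fa=\ft\oplus\ft$ the split form of signature $(r,r)$. Let $K\subset T\times T$ be a torus of dimension $l<r$ with isotropic Lie algebra $\fk$, acting freely on $G$ from both sides. Each orthogonal decomposition $\fk^\perp\cap\fa=\fk\oplus W_+\oplus W_-$, with $W_+$ positive and $W_-$ negative, defines a soliton $\cG_W$ on $G/K$; see Section \ref{S3}. Write $C(\mu)=|\mu|^2+2\mu\cdot\rho$ for the Casimir eigenvalue of a highest weight $\mu$, where $\rho$ is the half-sum of the positive roots.

\begin{theorem}\label{C}
The eigenvalues of $\cL$ on the 2-tensors of $(G/K,\cG_W)$ are
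\begin{equation}\label{spec}
\Lambda=C(\mu)-|m_-|^2+|v_{W_-}|^2=C(\mu)-|m_+|^2+|v_{W_+}|^2,\qquad v=(m_+,m_-)=(\nu_++\alpha,\ \nu_-+\beta).
\end{equation}
Here $\mu$ is the highest weight of an irreducible representation of $G$, $\nu_\pm$ are weights of that representation, and $\alpha,\beta$ are roots or zero, subject to $v\perp\fk$. The multiplicity is the product of those of $\nu_+,\nu_-,\alpha,\beta$, where a root counts once and zero counts $r-l$ times.
\end{theorem}

For $K$ trivial and $W_\pm=\ft$, formula (\ref{spec}) reduces to $\Lambda=C(\mu)\ge0$, which is Lee's theorem for $G$. Moving $W$ away from this point produces negative eigenvalues. The main observation is that in rank at least two they all disappear again after a large boost in a generic direction.

In the last part of this work we return to Bismut-flat manifolds, and solve in all dimensions the integrability problem posed in \cite{L2}. There the essential infinitesimal deformations are the 2-tensors that are parallel for Lee's mixed Bismut connection. We call such a tensor $\gamma$ \emph{abelian} if, for all $Y,Y'$,
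\[
H_0\big(\gamma(Y,\cdot)^\sharp,\gamma(Y',\cdot)^\sharp,\,\cdot\,\big)=0\quad\text{and}\quad H_0\big(\gamma(\cdot,Y)^\sharp,\gamma(\cdot,Y')^\sharp,\,\cdot\,\big)=0 .
\]
Let $\Gamma\mapsto\cG(\Gamma)$ be the graph coordinate on generalized metrics, defined in Section \ref{S22}.

\begin{theorem}\label{D}
Let $(M,g_0,H_0)$ be compact and Bismut-flat. Up to generalized diffeomorphisms, the solitons that are $C^\infty$-close to it are exactly the metrics $\cG(\Gamma)$ with $\Gamma$ small, parallel and abelian. An essential infinitesimal deformation is integrable if and only if it is abelian.
\end{theorem}

On a compact simply connected group these solitons are the $\cG_W$ with $K$ trivial, up to translations. On $S^3$ the integrable deformations are those of rank at most one.

The solitons $\cG_W$ themselves are not new. In physics they are asymmetrically gauged and current-current deformed WZW models \cite{GMM,HS,FR,KS}, and we construct them with the Courant algebroid method of \v Severa and Valach \cite{SV}. Related examples on $S^3$ and $S^2\times S^3$ appear in \cite{St,PR}. Formula (\ref{spec}) is what the coset construction \cite{GKO} and the boost of charge lattices \cite{FR} predict at large level; here it is proved for the geometric operator. The abelian condition is the criterion that Chaudhuri and Schwartz \cite{CS} derived in conformal perturbation theory (see also \cite{BW}).

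The paper is organized as follows. Section 2 collects the background. Section 3 constructs the solitons and Section 4 computes their spectrum. Theorems \ref{A} and \ref{B} are proved in Section 5, and Theorem \ref{D} in Section 6.

\section{Preliminary}

\subsection{Notations and the second variation}

We follow the conventions of \cite{L2}. The Bismut connections are $\nabla^\pm=\nabla\pm\frac12g^{-1}H$, and $R^+$, $\Rc^+$ are the curvature and Ricci tensor of $\nabla^+$. Put
\[
\Rc^{H,f}=\Rc^++\nabla^+df,\qquad R^{H,f}=R-\tfrac1{12}|H|^2+2\triangle f-|\nabla f|^2 .
\]
The soliton equation is $\Rc^{H,f}=0$. Divergences and adjoints with a subscript $f$ refer to the measure $e^{-f}dV_g$.

The mixed connection $\bn$ acts on the first slot of a 2-tensor by $\nabla^-$ and on the second by $\nabla^+$. Its weighted divergence $\bd_f\gamma$ is a pair of 1-forms, one for each slot, and the adjoint is $\bd_f^*(\xi,\eta)_{ij}=-\nabla_i^+\xi_j-\nabla^-_j\eta_i$. The stability operator is
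\[
\cL\gamma=\bn^{*_f}\bn\gamma-2\mathring R^+\gamma,\qquad (\mathring R^+\gamma)(Y,\cdot)^\sharp=\sum_kR^+(Y,e_k)\,\gamma(e_k,\cdot)^\sharp .
\]
A variation of $(g,b)$ is recorded by the 2-tensor $\gamma=\delta(g-b)$.

\begin{proposition}[\cite{L2}, Theorem 1.1, Proposition 3.6, Lemma 4.7 and the proof of Lemma 4.5]\label{Lee}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item For any $(g,H,f)$, both components of $\bd_f\Rc^{H,f}$ equal $\frac12dR^{H,f}$.
\item At a soliton, if $f$ is varied so that $e^{-f}dV_g$ stays fixed, then $\delta\Rc^{H,f}=\frac12\cL\gamma-\frac12\bd^*_f\bd_f\gamma$.
\item At a soliton, if $f$ is the minimizer for $\lambda$ and $\bd_f\gamma=0$, then $\delta\Rc^{H,f}=\frac12\cL\gamma$ and $\delta^2\lambda=-\frac12\int\la\cL\gamma,\gamma\ra e^{-f}dV_g$.
\item At a soliton, $\bd_f\cL=(-\triangle_f^+,-\triangle_f^-)\,\bd_f$, where $\triangle_f^\pm$ are the weighted Laplacians of $\nabla^\pm$.
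\end{enumerate}
\end{proposition}

The variation formula in \cite{L2} is written for the minimizer. Part (b) follows from it because $\delta f$ enters only through the term $\nabla^+d(\delta f)$. The \emph{essential infinitesimal deformations} are the elements of $\ker\cL\cap\ker\bd_f$. One of them is \emph{integrable} if it is tangent to a curve of solitons.

Whenever $R^{H,f}$ is constant, $e^{-f/2}$ is a positive eigenfunction, so $f$ is the minimizer up to a constant and $R^{H,f}=\lambda$. By (a) this holds on a soliton. The trace of the soliton equation then gives $\lambda=\frac16|H|^2+\triangle_ff$, so
\begin{equation}\label{lam}
\lambda\text{ is the average of }\tfrac16|H|^2\text{ with respect to }e^{-f}dV_g .
\end{equation}
Since $d^*(e^{-f}H)=0$ on a soliton, $H$ is exact only if it vanishes.

\subsection{Generalized metrics}\label{S22}

A generalized metric on an exact Courant algebroid $E$ is an orthogonal splitting $E=V_+\oplus V_-$ into a positive and a negative subbundle. In $(TM\oplus T^*M)_{H_0}$ we have $V_\pm=\{X+i_Xb\pm gX\}$. The anchor identifies $(V_\pm,\pm\la\cdot,\cdot\ra)$ with $(TM,g)$. For $\varphi\in\Gamma(V_-)$ and $\psi\in\Gamma(V_+)$ one has \cite[Chapter 3]{GS}
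\begin{equation}\label{bis}
\nabla^+_\varphi\psi=[\varphi,\psi]_+,\qquad \nabla^-_\psi\varphi=[\psi,\varphi]_- .
\end{equation}
We regard 2-tensors as bilinear forms on $V_-\times V_+$.

Given a background $\cG$, the positive subbundle of a nearby generalized metric is the graph of a map $A:V_+\to V_-$. We put $\Gamma(\varphi,\psi)=2\la\varphi,A\psi\ra$ and denote this metric by $\cG(\Gamma)$. The coordinate $\Gamma$ is a pointwise function of the change in $g-b$, and agrees with it to first order.

Generalized diffeomorphisms are the automorphisms of $E$. For 1-forms $\xi,\eta$, the tensor $\nabla^+_i\xi_j+\nabla^-_j\eta_i$ is the variation
\begin{equation}\label{gauge}
\delta g=L_Xg,\qquad \delta b=i_XH-\tfrac12d(\xi-\eta),\qquad X=\tfrac12(\xi+\eta)^\sharp,
\end{equation}
so it comes from an infinitesimal generalized diffeomorphism. For $\xi=\eta=df$ it equals $2\nabla^+df$.

\begin{lemma}[cf.\ \cite{SV}, Section 3]\label{ric}
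For vector fields $X,Y$,
\[
\Rc^{H,f}(X,Y)=\divg_f(\nabla^+_XY)-X(\divg_fY)-\tr\big(Z\mapsto\nabla^+_{\nabla^-_ZX}Y\big).
\]
\end{lemma}
\begin{proof}
Let $P=\nabla^+Y$. Since $\nabla^+_XZ+[Z,X]=\nabla^-_ZX$, we have
\[
R^+(Z,X)Y=\nabla^+_Z\nabla_X^+Y-(\nabla^+_XP)Z-P\nabla^-_ZX.
\]
Take the trace in $Z$. Adding $(\nabla^+df)(X,Y)$ turns both divergences into weighted ones.
\end{proof}

\section{Solitons from Lie Theory}\label{S3}

\subsection{Constant generalized metrics}

Let $G$ be a connected Lie group with a bi-invariant metric, written $x\cdot y$ on $\fg$. Let $\fd=\fg_+\oplus\fg_-$ be the sum of two copies of $\fg$, with the pairing
\[
\la(x,y),(x',y')\ra=x\cdot x'-y\cdot y'.
\]
The group $G\times G$ acts on $G$ from the right by $p\mapsto k_-^{-1}pk_+$. The generating fields $X_A$, $A\in\fd$, satisfy $[X_A,X_B]=X_{[A,B]}$ and preserve Haar measure. The isotropy algebra $\fl_p=\{(x,\Ad_px)\}$ satisfies $\fl_p^\perp=\fl_p$. Hence $G\times\fd$ is an exact Courant algebroid \cite[Example 2.1]{SV}. Its anchor is $X$, and its bracket is given by
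\begin{equation}\label{br}
\la[\varphi,\psi]_E,\chi\ra=\la[\varphi,\psi],\chi\ra+\la X_\varphi\psi,\chi\ra-\la X_\psi\varphi,\chi\ra+\la X_\chi\varphi,\psi\ra ,
\end{equation}
where $[\cdot,\cdot]$ is the pointwise Lie bracket.

Let $K\subset G\times G$ be a compact torus, possibly trivial, which acts freely and has isotropic Lie algebra $\fk$. Let $\pi:G\to M=G/K$ be the quotient map. A $\fd$-valued function $\varphi$ on $G$ is \emph{equivariant} if $X_z\varphi+[z,\varphi]=0$ for all $z\in\fk$. On equivariant $\fk^\perp$-valued functions, (\ref{br}) vanishes as soon as one argument takes values in $\fk$. Therefore the equivariant functions $G\to\fk^\perp/\fk$ are the sections of a Courant algebroid $E$ over $M$, with anchor $\pi_*X_\varphi$; this is the reduction of \cite{BCG}. It has rank $2\dim M$, and its anchor is onto because $\fk\cap\fl_p=0$. So $E$ is exact.

Any $K$-invariant orthogonal decomposition
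\[
\fk^\perp=\fk\oplus V_+\oplus V_-,
\]
with $V_+$ positive and $V_-$ negative, gives a generalized metric on $E$. We write $A=A_{\fk}+A_++A_-$ for $A\in\fk^\perp$. We define $f$ by requiring that $e^{-f}dV_g$ be the push-forward of Haar measure. This measure is the same for all choices of $V_\pm$.

Let $\varphi,\psi$ be equivariant with values in $V_-,V_+$, and let $e_a$ be an orthonormal basis of $V_+$. By (\ref{bis}) and (\ref{br}),
\begin{equation}\label{conn}
\nabla^+_\varphi\psi=X_\varphi\psi+[\varphi,\psi]_+,\qquad \nabla^-_\psi\varphi=X_\psi\varphi+[\psi,\varphi]_-,\qquad \divg_f\psi=\sum_a\la X_{e_a}\psi,e_a\ra .
\end{equation}
The brackets here lie in $\fk^\perp$ because $\fk$ preserves $V_\pm$. The following formula is a case of the compatibility of the generalized Ricci tensor with reduction \cite{SV}.

\begin{proposition}\label{Ric}
We have $\Rc^{H,f}(\varphi,\psi)=-\sum_a\big\la\big[[e_a,\varphi]_-+[e_a,\varphi]_{\fk},\psi\big],e_a\big\ra$.
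\end{proposition}
\begin{proof}
Substitute (\ref{conn}) in Lemma \ref{ric} and commute $X_{e_a}$ past $X_\varphi$. The second derivatives of $\psi$ and the derivatives of $\varphi$ cancel, leaving
\[
\sum_a\big\la X_{[e_a,\varphi]}\psi+[\varphi,X_{e_a}\psi]-X_{[e_a,\varphi]_-}\psi-[[e_a,\varphi]_-,\psi],\,e_a\big\ra .
\]
By equivariance, $X_{[e_a,\varphi]_\fk}\psi=-[[e_a,\varphi]_\fk,\psi]$. It remains to note that, with $\psi=\sum\psi^ae_a$,
\[
\sum_a\la X_{[e_a,\varphi]_+}\psi+[\varphi,X_{e_a}\psi],e_a\ra=\sum_{a,b}\big(\la[e_a,\varphi],e_b\ra+\la[\varphi,e_a],e_b\ra\big)X_{e_b}\psi^a=0.\qedhere
\]
\end{proof}

For $K$ trivial and $V_\pm=\fg_\pm$, the constant sections are parallel. This is the Bismut-flat structure on $G$, with $H_0(x,y,z)=-[x,y]\cdot z$. Inversion in a simple factor reverses the sign of $H_0$ on that factor, so this sign is no restriction.

\subsection{The solitons $\cG_W$}

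Now let $G$ be compact semisimple with maximal torus $T$ of dimension $r$. Write
\[
\fd=\fn_+\oplus\fn_-\oplus\fa,\qquad \fa=\ft\oplus\ft,
\]
where $\fn_\pm\subset\fg_\pm$ is the sum of the root planes. Suppose that $K\subset T\times T$ has dimension $l<r$. For a decomposition $\fk^\perp\cap\fa=\fk\oplus W_+\oplus W_-$ as in the introduction, let $\cG_W$ be the generalized metric given by
\[
V_\pm=\fn_\pm\oplus W_\pm.
\]
It is invariant under $T\times T$. It depends only on $W_\pm$ modulo $\fk$, so the family is parametrized by the connected manifold $O(r-l,r-l)/(O(r-l)\times O(r-l))$.

\begin{corollary}\label{sol}
Each $\cG_W$ is a soliton, and $\lambda(\cG_W)$ is independent of $W$.
\end{corollary}
\begin{proof}
We use Proposition \ref{Ric} with a basis adapted to $\fn_+\oplus W_+$. If $e_a\in\fn_+$, then $[e_a,\varphi]\in\fn_+$ and the corresponding term vanishes. If $e_a\in W_+$, then $[e_a,\varphi]\in\fn_-$, and the term is $-\la[e_a,\varphi],[\psi,e_a]\ra$. This is zero because $[\psi,e_a]\in\fn_+$. Finally, $\lambda$ is constant on a connected smooth family of critical points.
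\end{proof}

\section{Linear Stability}

In this section we compute the spectrum of $\cL$ at $\cG_W$. We identify $\ft^*$ with $\ft$ by the metric. Norms on $\fn_-$ and $W_-$ are taken with the positive form $-\la\cdot,\cdot\ra$.

\subsection{The Bismut connections}

Let $\fb_\pm=\fk\oplus W_\pm$. These subspaces are each other's orthogonal complements in $\fa$. At every point of $G$, the map $A\mapsto X_A$ is an isomorphism from $\fb_\pm\oplus\fn_\pm$ onto the tangent space. So we can define 1-forms $\theta^+\in\Omega^1(G,\fb_-)$ and $\theta^-\in\Omega^1(G,\fb_+)$ by
\[
\theta^\pm(X_z)=z\quad(z\in\fb_\mp),\qquad \theta^\pm(X_A)=0\quad(A\in\fn_\mp).
\]
On equivariant functions with values in $V_\pm$ we have
\begin{equation}\label{theta}
\nabla^\pm=d+\ad\theta^\pm .
\end{equation}
Indeed, the two sides agree on $X_A$ for $A\in V_\mp$ by (\ref{conn}), and both vanish on vertical vectors.

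Complexify, and split $V_-\otimes V_+$ into weight lines for the action of $\fa$ on each factor. We say that a line has \emph{type} $(\alpha,\beta)$ if $z\in\fa$ acts on the $V_+$ factor by $i\la\alpha,z\ra$ and on the $V_-$ factor by $i\la\beta,z\ra$. Here $\alpha$ and $\beta$ are roots or zero, placed in the first and second copy of $\ft$ respectively. By (\ref{theta}) these lines are parallel.

A section of such a line is a function $u$ on $G$. We decompose further under $T\times T$ and assume that $X_zu=i\la\nu,z\ra u$ for all $z\in\fa$, where $\nu=(\nu_+,\nu_-)$. Equivariance then says that $v=\nu+\alpha+\beta$ is orthogonal to $\fk$. Moreover
\[
\bn u=du+i(\vartheta^++\vartheta^-)u,\qquad \vartheta^+=\la\alpha,\theta^+\ra,\quad\vartheta^-=\la\beta,\theta^-\ra .
\]

\subsection{The spectrum}

\begin{proof}[Proof of Theorem \ref{C}]
For a complex 1-form $\zeta$ on $G$, define $\widehat\zeta:G\to\fd\otimes\mathbb C$ by $\la\widehat\zeta,A\ra=\zeta(X_A)$. Then $\widehat\zeta(p)$ lies in the complexification of $\fl_p^\perp=\fl_p$. Hence
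\begin{equation}\label{iso}
\la\widehat\zeta,\widehat{\zeta'}\ra=0\quad\text{for all 1-forms }\zeta,\zeta' .
\end{equation}
Decompose along $\fn_+\oplus\fn_-\oplus\fa$. By the definition of $\theta^\pm$,
\[
\widehat{du}=\partial_+u+\partial_-u+i\nu u,\qquad \widehat{\vartheta^+}=y_++\alpha+\alpha',\qquad\widehat{\vartheta^-}=y_-+\beta+\beta',
\]
for real functions $y_\pm:G\to\fn_\pm$, $\alpha':G\to\fb_+$ and $\beta':G\to\fb_-$. Three instances of (\ref{iso}) are
\begin{equation}\label{three}
\la\partial_-u,y_-\ra=-i\la\nu,\beta+\beta'\ra u,\qquad |y_-|^2=\la\beta+\beta',\beta+\beta'\ra,\qquad \la\alpha,\beta'\ra+\la\alpha',\beta\ra=0 .
\end{equation}

\emph{The gradient term.} Evaluating $\bn u$ on an orthonormal basis of $V_-=\fn_-\oplus W_-$ gives
\[
|\bn u|^2=|\partial_-u+iy_-u|^2+|(v+\beta')_{W_-}|^2|u|^2 .
\]
By the first two identities in (\ref{three}),
\[
|\partial_-u+iy_-u|^2=|\partial_-u|^2+\big(2\la\nu,\beta+\beta'\ra+\la\beta+\beta',\beta+\beta'\ra\big)|u|^2.
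\]
Since $v\perp\fk$ and $\beta'\in\fk\oplus W_-$, we also have $|(v+\beta')_{W_-}|^2=|v_{W_-}|^2-2\la v,\beta'\ra-\la\beta',\beta'\ra$. Adding, and using $v=\nu+\alpha+\beta$, we obtain
\begin{equation}\label{grad}
|\bn u|^2=|\partial_-u|^2+\big(2\la\nu,\beta\ra+\la\beta,\beta\ra+|v_{W_-}|^2-2\la\alpha,\beta'\ra\big)|u|^2 .
\end{equation}

\emph{The curvature term.} For $A,B\in V_-$ the function $\theta^+(X_A)$ is constant and $[A,B]\in\fg_-$. So on the weight $\alpha$ part of $V_+$, the curvature $R^+(A,B)$ is multiplication by
\[
i\,d\vartheta^+(X_A,X_B)=-i\la\widehat{\vartheta^+},[A,B]\ra=-i\la[\alpha',A],B\ra=i\,g([\alpha',A],B).
\]
If $\gamma$ has type $(\alpha,\beta)$, it follows that
\[
(\mathring R^+\gamma)(A,\cdot)=i\gamma([\alpha',A],\cdot)=-i\big(\ad(\alpha')\gamma\big)(A,\cdot)=\la\alpha',\beta\ra\,\gamma(A,\cdot),
\]
where $\ad(\alpha')$ acts on the $V_-$ factor only. By the last identity in (\ref{three}), $-2\mathring R^+$ is multiplication by $2\la\alpha,\beta'\ra$. This cancels the only nonconstant coefficient in (\ref{grad}).

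\emph{Conclusion.} The operator $\cL$ preserves each weight line and commutes with $T\times T$. Integration against $e^{-f}dV_g$ on $M$ is integration against Haar measure on $G$. Hence, on functions of type $(\alpha,\beta)$ and weight $\nu$,
\[
\cL=-\sum_AX_A^2-2\nu_-\cdot\beta-|\beta|^2+|v_{W_-}|^2,
\]
where $A$ runs over an orthonormal basis of $\fn_-$. By the Peter--Weyl theorem, the functions of weight $\nu$ are spanned by the matrix coefficients of irreducible representations between weight vectors of weights $\nu_+$ and $\nu_-$. For highest weight $\mu$, the operator $-\sum X_A^2$ acts on them by $C(\mu)-|\nu_-|^2$. This proves the first formula in (\ref{spec}), together with the multiplicities. The second follows from $|m_+|^2-|m_-|^2=\la v,v\ra=|v_{W_+}|^2-|v_{W_-}|^2$.
\end{proof}

We call a tuple $(\mu,\nu_\pm,\alpha,\beta)$ as in Theorem \ref{C} a \emph{mode}. The set of modes depends on $K$ but not on $W$. The \emph{trivial mode} has $\mu=\alpha=\beta=0$. It has $\Lambda=0$ and consists of the constant tensors $W_-\otimes W_+$. If $v=0$ and $\mu=0$, then $\nu_\pm=0$, so the mode is trivial.

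\begin{defn}
The pair $(K,W)$ is \emph{normally stable} if $\Lambda>0$ for every nontrivial mode.
\end{defn}

\begin{lemma}\label{open}
Given $W$, there is $\delta>0$ such that $\Lambda\geq\delta(1+|m_+|^2+|m_-|^2)$ for every mode with $\Lambda>0$. All these modes remain positive for $W'$ in a neighborhood of $W$. In particular, normal stability is an open condition on $W$.
\end{lemma}
\begin{proof}
Since $\cL$ is elliptic, its positive eigenvalues are bounded away from zero. An eigentensor satisfies $\|\bn\gamma\|^2\le(\Lambda+c)\|\gamma\|^2$. The generator $X_z+\ad z$ of the torus action is a first order operator, and acts on $\gamma$ by $i\la v,z\ra$. Thus $|m_+|^2+|m_-|^2\le c'(\Lambda+c)$, which gives the first claim. For the second, replacing $W$ by a sufficiently close $W'$ changes $|v_{W_-}|^2$ by at most $\frac\delta2(|m_+|^2+|m_-|^2)$.
\end{proof}

\section{Dynamical Stability}

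\subsection{A criterion}

\begin{proposition}\label{dyn}
If $(K,W)$ is normally stable, then $\cG_W$ is an attractor and a local maximum of $\lambda$. Its essential infinitesimal deformations are $W_-\otimes W_+$, and all of them are integrable.
\end{proposition}
\begin{proof}
Use the graph coordinate centered at $\cG_W$. By hypothesis $\cL\geq0$, with kernel $\cK=W_-\otimes W_+$. For small $\Gamma\in\cK$, the metric $\cG(\Gamma)$ is another member $\cG_{W'}$ of the family. Such a $\Gamma$ is $\bn$-parallel, and $df$ vanishes on $W_\pm$, so $\Gamma$ is divergence free. This proves the last sentence.

For an arbitrary nearby metric, define $f$ by requiring $e^{-f}dV_g$ to be the push-forward of Haar measure. Let $(\xi,\eta)$ be the weighted divergence of $\Gamma$, computed with the background $\cG_W$. Consider
\begin{equation}\label{deturck}
\frac{\partial}{\partial t}(g-b)_{ij}=-2\Rc^{H,f}_{ij}+\nabla^+_i\xi_j+\nabla^-_j\eta_i .
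\end{equation}
By (\ref{gauge}), solutions of (\ref{deturck}) are generalized Ricci flows up to time-dependent generalized diffeomorphisms. In terms of $\Gamma$, the equation is a quasilinear second order system $\partial_t\Gamma=Q(\Gamma)$. By Proposition \ref{Lee}(b), its linearization at $0$ is $-\cL$. So it is strictly parabolic near $0$.

Every small $\Gamma\in\cK$ is an equilibrium, by Corollary \ref{sol}. There are no others near $0$ in $W^{2,p}$, where $p>n+2$. Indeed, suppose that $Q(\Gamma_0+\Gamma_1)=0$ with $\Gamma_0\in\cK$ and $\Gamma_1\perp\cK$. Subtracting $Q(\Gamma_0)=0$ gives
\[
\|\Gamma_1\|_{W^{2,p}}\le c\|\cL\Gamma_1\|_{L^p}\le o(1)\|\Gamma_1\|_{W^{2,p}},
\]
so $\Gamma_1=0$.

We now apply \cite[Theorem 2.1]{PSZ}. It concerns an equilibrium of a quasilinear equation with maximal $L^p$-regularity, under three hypotheses: the nearby equilibria form a $C^1$ manifold tangent to the kernel of the linearization, the eigenvalue $0$ is semisimple, and the rest of the spectrum lies in the open left half-plane. The conclusion is that the equilibrium is stable in the trace space, and that all nearby solutions exist globally and converge there exponentially to an equilibrium. The first hypothesis was just checked, and the other two hold because $\cL$ is self-adjoint, elliptic and nonnegative.

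The trace space is $W^{2-2/p,p}$, which contains $C^2$ and embeds in $C^{1,\varepsilon}$. Parabolic estimates then bound all derivatives for $t\geq1$, and interpolation gives exponential convergence in every $C^k$. So $\cG_W$ is an attractor. Finally, $\lambda$ is nondecreasing along the flow, and the limit has $\lambda(\cG_{W'})=\lambda(\cG_W)$. Hence $\cG_W$ is a local maximum.
\end{proof}

\subsection{Compact Lie groups}

For unit vectors $\omega_\pm\in\ft$ and a mode, we put
\[
x=m_+\cdot\omega_+,\qquad y=m_-\cdot\omega_- .
\]
Let $\mathsf W$ be the Weyl group. The following lemma is where the rank enters, since its hypothesis is never satisfied in rank one.

\begin{lemma}\label{finite}
Suppose that $\omega_-\notin\pm\mathsf W\omega_+$. Then the modes with $C(\mu)\leq\min(x^2,y^2)$ lie in a finite set. The same finite set of modes serves for all nearby bi-invariant metrics and unit vectors $\omega_\pm$, and for all $K$.
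\end{lemma}
\begin{proof}
Otherwise there is a sequence of such modes with $|\mu|\to\infty$, along which the metric and the unit vectors converge to the given ones. We may assume that $\mu/|\mu|\to\mu_\infty$ and $\nu_\pm/|\mu|\to\nu_\pm^\infty$. The limits $\nu_\pm^\infty$ lie in the convex hull of $\mathsf W\mu_\infty$, so they have length at most one. The roots are bounded and $C(\mu)\ge|\mu|^2$, so $|\nu^\infty_\pm\cdot\omega_\pm|\geq1$. Therefore $\nu_\pm^\infty$ equals $\omega_\pm$ up to sign. A unit vector in the convex hull of the finite set of unit vectors $\mathsf W\mu_\infty$ belongs to that set. Thus both $\omega_+$ and $\omega_-$ lie in $\pm\mathsf W\mu_\infty$, a contradiction.
\end{proof}

Take $K$ trivial. For $s\in\mathbb R$, define the boosted planes
\[
W^s_+=\mathbb R(\cosh s\ \omega_+,\ \sinh s\ \omega_-)\oplus(\omega_+^\perp,0),\qquad W^s_-=\mathbb R(\sinh s\ \omega_+,\ \cosh s\ \omega_-)\oplus(0,\omega_-^\perp).
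\]
The metric $\cG_{W^0}$ is Bismut-flat. Along this path, (\ref{spec}) reads
\begin{equation}\label{boost}
\Lambda=C(\mu)-x^2+(x\cosh s-y\sinh s)^2=C(\mu)-y^2+(x\sinh s-y\cosh s)^2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{A}]
Since $r\geq2$, for each nonzero pair $(m_+,m_-)$ in the weight lattice the equation $m_+\cdot\omega_+=m_-\cdot\omega_-$ defines a subset of measure zero in $S^{r-1}\times S^{r-1}$. The condition $\omega_-\in\pm\mathsf W\omega_+$ also defines a set of measure zero. Choose $(\omega_+,\omega_-)$ outside these countably many sets.

If $C(\mu)>\min(x^2,y^2)$, then $\Lambda>0$ for all $s$, by (\ref{boost}). By Lemma \ref{finite}, only finitely many modes remain. If one of them has $v\neq0$, then $x\neq y$, so $\Lambda\to+\infty$ as $s\to\infty$. If it has $v=0$, then $C(\mu)\le0$, so it is trivial. Hence $W^s$ is normally stable for all large $s$, and Proposition \ref{dyn} applies.

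The metrics $\cG_{W^s}$ live on one Courant algebroid, so their torsion class is $[H_0]$. For large $s$ the kernel of $\cL$ has dimension $r^2<n^2$. On a simply connected Bismut-flat manifold it would have dimension $n^2$, so $\cG_{W^s}$ is not Bismut-flat.
\end{proof}

\begin{remark}\label{unstable}
Let $\alpha$ be a root and take $\omega_+=\alpha/|\alpha|$, $\omega_-=\pm\omega_+$. The mode with $\mu=0$ and $m_\pm=|\alpha|\omega_\pm$ has $\Lambda=-|\alpha|^2(1-e^{-2s})$, which is negative for $s>0$. By Proposition \ref{Lee}(d) its eigentensors are divergence free, so $\cG_{W^s}$ is linearly unstable. These solitons have the same $\lambda$ as the Bismut-flat structure and converge to it as $s\to0$. So that structure is not a local maximum of $\lambda$, and the deformation in Theorem \ref{A} cannot be omitted. For $G=\SU(2)$ every $W$ has this form with $s\geq0$, so the family contains no local maximum in rank one.
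\end{remark}

\subsection{The manifold $S^2\times S^3$}

Let $G=\SU(2)\times\SU(2)$ and $h=\mathrm{diag}(i,-i)$. Choose positive numbers $\tau_1,\dots,\tau_4$ that are linearly independent over $\mathbb Q$. By the prime number theorem, for large $N$ there are distinct odd primes $p_i=p_i(N)$ with $p_i/N\to\tau_i$. Define integers $a_i,b_i$ by
\[
a_1-b_1=p_1,\qquad a_1+b_1=p_2,\qquad a_2-b_2=-p_3,\qquad a_2+b_2=p_4 .
\]
Let $z=(z_+,z_-)\in\fa$, where $z_+=(a_1h,a_2h)$ and $z_-=(b_1h,b_2h)$. Scale the metric so that $|h|^2=1$ on the first factor and $|h|^2=p_1p_2/(p_3p_4)$ on the second. Then $\la z,z\ra=0$.

The circle $K_N=\exp(\mathbb Rz)$ acts on $S^3\times S^3\subset\mathbb C^2\times\mathbb C^2$ with weights $(p_1,p_2,-p_3,p_4)$. These are pairwise coprime, so the action is free. Let $W_\pm$ be the line orthogonal to $z_\pm$ in the corresponding copy of $\ft$.

\begin{proposition}\label{five}
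The quotient $M_N=G/K_N$ is diffeomorphic to $S^2\times S^3$, and $(K_N,W)$ is normally stable for large $N$.
\end{proposition}
\begin{proof}
Since $G$ is 2-connected, $M_N$ is simply connected with $H_2(M_N)=\mathbb Z$. Its tangent bundle is associated to the representation $V_+$, whose nonzero weights $2a_1,2a_2$ are even. So $M_N$ is spin, and Smale's classification \cite{Sm} gives the first claim.

Put $\omega_\pm=z_\pm/|z_\pm|$. The condition $v\perp z$ says that $x=y$, and (\ref{spec}) becomes $\Lambda=C(\mu)-x^2$. As $N\to\infty$, the metric on $G$ converges, and $z/N$ converges to a vector $z_\infty$ whose four coordinates are linearly independent over $\mathbb Q$. The Weyl group acts by sign changes on the two factors, and $|a_1|\neq|b_1|$ in the limit. So the limit satisfies the hypothesis of Lemma \ref{finite}.

For large $N$, the modes with $\Lambda\leq0$ therefore lie in a finite set independent of $N$. The number $\la v,z\ra$ is a linear combination of $a_1,a_2,b_1,b_2$ whose coefficients are the integer coordinates of $v$. If $v\neq0$ belongs to the finite set, then $\la v,z\ra/N$ has a nonzero limit, so $v\not\perp z$ for large $N$. Thus $\Lambda\le0$ forces $v=0$. Then $\Lambda=C(\mu)$, and the mode is trivial.
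\end{proof}

Whenever $G/K$ is simply connected, the torsion of $\cG_W$ is nonzero. Indeed, $W_+$ gives a nonzero $\nabla^+$-parallel vector field. If $H$ vanished, its dual 1-form would be harmonic.

\begin{proof}[Proof of Theorem \ref{B}(b)]
By Propositions \ref{five} and \ref{dyn}, for large $N$ we have an attractor $(g_N,H_N)$ on $M_N\cong S^2\times S^3$. By (\ref{lam}) it has $\lambda_N>0$. By (\ref{theta}), the torsion of $\nabla^+$ on $A,B\in V_+$ is the projection to $M_N$ of
\[
X_{[\theta^+(X_A),B]-[\theta^+(X_B),A]-[A,B]} .
\]
So $\pi^*g_N$ and $\pi^*H_N$ are determined at each point of $G$ by linear algebra from the metric on $G$ and the frames $X(\fk\oplus V_\pm)$. The field $X_{z_\infty}$ has no zeros. Hence these frames converge to frames, and $\pi^*H_N$ and $|H_N|$ are uniformly bounded. In particular, $\lambda_N$ is bounded.

The 1-form $\vartheta=g_0(X_z,\cdot)/|X_z|^2$ is a connection on $G\to M_N$, and it is $O(N^{-1})$ in $C^1$. Its Euler class generates $H^2(M_N,\mathbb Z)$. So the period of $H_N$ on a generator of $H_3(M_N,\mathbb Z)$ is
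\[
P_N=\pm\frac1{4\pi^2}\int_G\pi^*H_N\wedge\vartheta\wedge d\vartheta=O(N^{-2}).
\]
It is nonzero, because $[H_N]\neq0$.

Given a class with period $P\neq0$, rescale to $(c\,g_N,\pm cH_N)$ with $c=|P/P_N|$. This is an attractor in the given class, with $\lambda=\lambda_N|P_N/P|\to0$. We pass to a subsequence along which $\lambda$ decreases strictly. The last assertion holds because $\lambda$ is constant along a smooth path of solitons in a fixed class.
\end{proof}

\subsection{Higher dimensions}

\begin{proposition}\label{step}
Let $G$ be a product of copies of $\SU(2)$, with $|h|^2$ rational on each factor, and let $(K,W)$ be normally stable. Then $G'=G\times\SU(2)$ has a metric of the same kind and a normally stable pair $(K',W')$ with $\dim K'=\dim K+1$.
\end{proposition}
\begin{proof}
The subspace $\fk^\perp\cap\fa$ is rational. By Lemma \ref{open} we may assume that $W_+$ contains a vector $w\neq0$ with $\exp(2\pi w)=1$. For a large integer $N$, give the new factor the metric with $|h|^2=N^2\la w,w\ra$. Write $h_\pm$ for the two copies of $h$ belonging to this factor, and put
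\[
z=Nw+h_-,\qquad K'=K\cdot\exp(\mathbb Rz),\qquad W'_+=(W_+\cap w^\perp)\oplus\mathbb Rh_+,\qquad W'_-=W_- .
\]
The algebra $\fk'$ is isotropic. The new circle acts freely on the new factor, so $K'$ acts freely on $G'$.

A mode of $(G',K')$ restricts to a mode of $(G,K)$, with charge $v$ and eigenvalue $\Lambda$, on discarding all weights and roots of the new factor. Let $d\geq0$ and $q$ be the values on $h$ of the highest weight and of $m_-$ in the new factor. Orthogonality to $z$ says that $q=N\la v,w\ra$. Since $|q|\leq d+2$, we have $d(d+2)-q^2\geq-2|q|$. The first formula in (\ref{spec}) now gives
\[
\Lambda'=\Lambda+\frac{d(d+2)-q^2}{N^2\la w,w\ra}\ \geq\ \Lambda-\frac{2|\la v,w\ra|}{N\la w,w\ra}.
\]
By Lemma \ref{open}, for large $N$ this is positive whenever the restricted mode is nontrivial.

If the restricted mode is trivial, then $q=0$, and $\Lambda'>0$ unless $d=0$. In that case $\beta=0$, and $\alpha$ is zero or a root of the new factor. So $\Lambda'>0$ for all nontrivial modes except two, which have $\mu=0$, $m_-=0$ and charge a nonzero multiple of $h_+$. For any $W''$, their eigenvalue is a positive multiple of $|(h_+)_{W''_-}|^2$. Choose $W''$ close to $W'$ with $h_+\notin W''_+\oplus\fk'$. These two modes become positive, and the others remain positive by Lemma \ref{open}.
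\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(a)]
Proposition \ref{five} gives a normally stable pair in dimension $5$. The proof of Theorem \ref{A}, applied to $\SU(2)\times\SU(2)$, gives one in dimension $6$. Both can be taken with rational metrics. Proposition \ref{step} raises the dimension of the quotient by two, so we obtain normally stable pairs in all dimensions $n\geq5$. The quotients are simply connected, because $G$ is simply connected and $K$ is connected. Hence $H\neq0$, and Proposition \ref{dyn} completes the proof.
\end{proof}

\section{Deformations of Bismut-flat Structures}

In this section $(M,g_0,H_0)$ is any compact Bismut-flat manifold, and $\cG_0$ is its generalized metric. By the Cartan--Schouten theorem \cite[Theorem 3.54]{GS}, it is locally isomorphic to the model $G\times\fd$ of Section \ref{S3} with $V_\pm=\fg_\pm$. Here $G$ may have a flat factor. We have $\cL=\bn^*\bn$, and its kernel $\cK$ consists of the tensors that are constant in the local models. For small $\Gamma\in\cK$, the metric $\cG(\Gamma)$ is locally given by a constant splitting $V$ of $\fd$. So the local formula of Proposition \ref{Ric} applies to it, with $K$ trivial and $e^{-f}dV_g=dV_{g_0}$.

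\subsection{Reduction to finite dimensions}

\begin{proposition}\label{red}
Every soliton sufficiently close to $\cG_0$ is mapped by a generalized diffeomorphism to $\cG(\Gamma)$ for some small $\Gamma\in\cK$. Along a smooth curve of solitons through $\cG_0$, the tensor $\Gamma$ is a $C^1$ function of the parameter, and its initial derivative is the divergence-free part of the initial velocity.
\end{proposition}
\begin{proof}
We first fix the gauge, as in the slice theorems of \cite{RT,L1}. Let $\mathcal Y$ be the space of pairs $(\xi,\eta)$ of 1-forms that satisfy $\divg\xi=\divg\eta$ and are $L^2$-orthogonal to all $(\nabla^+,\nabla^-)$-parallel pairs. In the local model, $X_A$ and $X_B$ commute for $A\in\fg_+$ and $B\in\fg_-$. It follows that $\bd$ maps into $\mathcal Y$, and that on $\mathcal Y$
\[
\bd\,\bd^*(\xi,\eta)=-(\triangle^+\xi+d\divg\xi,\ \triangle^-\eta+d\divg\eta).
\]
The operator on the right is elliptic and self-adjoint, and its kernel consists of the parallel pairs. The divergence intertwines each of its components with $-2\triangle$. So it is an isomorphism from $\mathcal Y\cap C^{3,\varepsilon}$ to $\mathcal Y\cap C^{1,\varepsilon}$. Apply the implicit function theorem to the generalized diffeomorphisms generated by (\ref{gauge}). It moves each nearby metric to some $\cG(\Gamma)$ with $\bd\,\Gamma=0$ and $\Gamma$ small in $C^{2,\varepsilon}$. This also gives the assertion about curves.

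Let $\mathcal R(\Gamma)$ be the tensor $\Rc^{H,f}$ of $\cG(\Gamma)$, with $f$ the minimizer, transferred to $V_-\times V_+$ by the graph maps. This is a $C^1$ map from $C^{2,\varepsilon}$ to $C^\varepsilon$ by \cite[Proposition 3.1]{L2}.

We claim that $\mathcal R(\Gamma_0)\in\cK$ for small $\Gamma_0\in\cK$. Define $f$ by $e^{-f}dV_g=dV_{g_0}$. By Proposition \ref{Ric}, $\Rc^{H,f}$ is constant in the local models. By (\ref{conn}), the first component of its divergence is constant as well, and is therefore $\divg_f$-free. Proposition \ref{Lee}(a) now gives $\triangle_fR^{H,f}=0$. So $R^{H,f}$ is constant and $f$ is the minimizer, which proves the claim.

Now let $\cG(\Gamma)$ be a soliton with $\bd\,\Gamma=0$. Write $\Gamma=\Gamma_0+\Gamma_1$ with $\Gamma_0\in\cK$ and $\Gamma_1\perp\cK$. Then $\Gamma_1$ is divergence free, and Proposition \ref{Lee}(c) gives
\[
-\mathcal R(\Gamma_0)=\mathcal R(\Gamma)-\mathcal R(\Gamma_0)=\tfrac12\cL\Gamma_1+o(1)\|\Gamma_1\|_{C^{2,\varepsilon}} .
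\]
Projecting onto $\cK^\perp$ kills the left side. The Schauder estimate then forces $\Gamma_1=0$.
\end{proof}

\subsection{Integrability}

Let $c(A,B,C)=\la[A,B],C\ra$. For a splitting $V$ of $\fd$, choose orthonormal bases $E_i$ of $V_+$ and $\bar E_i$ of $V_-$. Proposition \ref{Ric} becomes
\begin{equation}\label{algric}
\Rc^{H,f}(\bar E_j,E_i)=\sum_{k,l}c(E_i,E_k,\bar E_l)\,c(E_k,\bar E_j,\bar E_l).
\end{equation}
Following \cite{SV}, consider the function
\[
S(V)=\frac16\sum c(E_i,E_j,E_k)^2-\frac12\sum c(E_i,E_j,\bar E_k)^2 .
\]
Under the variation $\delta E_i=\bar E_j$, $\delta\bar E_j=E_i$, its derivative is twice (\ref{algric}). So $\cG(\Gamma)$, for $\Gamma\in\cK$, is a soliton if and only if the corresponding $V$ is a critical point of $S$.

\begin{lemma}\label{alg}
A splitting $V$ close to $V^0=(\fg_+,\fg_-)$ is a critical point of $S$ if and only if the corresponding $\Gamma$ is abelian.
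\end{lemma}
\begin{proof}
By the singular value decomposition, there are orthonormal bases $e_i$ of $\fg_+$ and $\bar e_i$ of $\fg_-$, and numbers $s_i\geq0$, such that we can take
\[
E_i=\cosh s_i\ e_i+\sinh s_i\ \bar e_i,\qquad \bar E_i=\sinh s_i\ e_i+\cosh s_i\ \bar e_i .
\]
Put $a_{ijk}=c(e_i,e_j,e_k)$, $b_{ijk}=c(\bar e_i,\bar e_j,\bar e_k)$ and $I=\{i:s_i\neq0\}$. The tensor $\Gamma$ is abelian exactly when $a_{ijk}=b_{ijk}=0$ for all $i,j\in I$ and all $k$.

Suppose that $\Gamma$ is abelian. Then the first factor in (\ref{algric}) vanishes unless $l\in I$, and the second vanishes unless $l\notin I$. So $V$ is critical.

For the converse, let $x_i=\sinh^2s_i$ and $y_i=\sinh s_i\cosh s_i$. The components of $c$ that mix $\fg_+$ and $\fg_-$ vanish. Expanding the squares in $S$ therefore gives
\[
S(V)-S(V^0)=-U-4Y,
\]
where
\[
U=\sum_{i<j<k}(a_{ijk}^2+b_{ijk}^2)(x_ix_j+x_jx_k+x_kx_i+2x_ix_jx_k),\qquad Y=\sum_{i<j<k}a_{ijk}b_{ijk}\,y_iy_jy_k .
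\]
The function $S$ is semialgebraic, so it has finitely many critical values. A critical point close to $V^0$ thus has $S(V)=S(V^0)$, that is, $U+4Y=0$.

Now differentiate $S$ at $t=1$ along the curve $y_i\mapsto ty_i$. Since $V$ is critical, $\dot U+12Y=0$, and hence $\dot U=3U$. On the other hand, $y_i^2=x_i(1+x_i)$ gives
\[
\dot x_i=x_i\Big(1+\frac1{1+2x_i}\Big)\geq\frac74x_i\qquad\text{for }x_i\le\frac16 .
\]
Every monomial of $U$ has degree at least two in the $x_i$ and a nonnegative coefficient. So $\dot U\geq\frac72U$. It follows that $U=0$, which says that $\Gamma$ is abelian.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
The first assertion follows from Proposition \ref{red} and Lemma \ref{alg}. If $\gamma\in\cK$ is abelian, then $\cG(t\gamma)$ is a curve of solitons tangent to $\gamma$. Conversely, suppose that a curve of solitons is tangent to $\gamma\in\cK$. Proposition \ref{red} gives tensors $\Gamma_t\in\cK$ with $\Gamma_t/t\to\gamma$, and they are abelian by Lemma \ref{alg}. The abelian tensors form a closed cone, so $\gamma$ is abelian.
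\end{proof}

\end{document}
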